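# Non-thermal fixed points: amplitudes, locality, & stability in multi-component Bose gases

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A universality class is specified by more than its exponents. Critical points have universal amplitude ratios, and turbulent cascades have Kolmogorov constants. For an isolated Bose gas whose coherence length grows as $\ell\sim t^{1/2}$ after a quench, the corresponding number is the rate $d\ell^2/dt$ in units of $\hbar/m$.

The analytical theory of non-thermal fixed points has so far mainly delivered exponents. Nowak et al. (2013) connected the infrared spectrum $n(k)\sim k^{-d-2}$ of resummed field theory (Berges et al., 2008; Scheppach et al., 2010) with vortices, and proposed that the inverse cascade is dual to the dilution of defects. For $U(N)$-symmetric gases, later scaling analyses gave $\ell\sim t^{1/2}$ and a tail $k^{-d-1}$ (Piñeiro Orioli et al., 2015; Chantesana et al., 2019; Mikheev et al., 2019), with numerical support from Walz et al. (2018) and Schmied et al. (2019). The prefactor came into focus when Martirosyan et al. (2025) measured an interaction-independent rate in a one-component gas. For that gas, values have been proposed from a symmetry and decoherence argument (Liang and Chen, 2026) and from an estimated relaxation rate (Cao et al., 2026). To our knowledge, the rate has not been obtained in closed form from the scattering integral for any $N$.

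Here we do this for gases with $N\ge2$ components in $d=2$ and $3$ dimensions. With $\rho$ the total density, we define $\ell$ through the tail of the total occupation number,

$$
n_{\rm tot}(k)\simeq\frac{c_d\,\rho}{\ell\,k^{d+1}},\qquad c_2=2\pi,\quad c_3=8\pi, \tag{1}
$$

which corresponds to a coherence function $g^{(1)}(r)\simeq1-r/\ell$. We show that the amplitude of this tail obeys a closed equation, with solution

$$
\ell^2(t)=\ell^2(0)+D_d\,\frac{\hbar t}{m}. \tag{2}
$$

In three dimensions, with Catalan's constant $G=0.91596\ldots$,

$$
D_3=\frac{64\,(\pi^2-3-6G)}{45\pi\,(N-1)}+\frac{8\,(28G+4-3\pi^2)}{15\pi\,(N-1)^2}\simeq\frac{0.6219}{N-1}+\frac{0.0065}{(N-1)^2}. \tag{3}
$$

In two dimensions $D_2\simeq0.231/(N-1)$, given exactly in Eq. (20). We prove that the transport is local in momentum space. In $d=3$ we also prove, for every $N\ge2$, that the solution is linearly stable against isotropic perturbations, with the sharp decay rate $1/t$.

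All statements are made within wave-kinetic theory, whose closure we assume as usual. At finite $N$ we use the kinetic equation of the Goldstone modes, which is the leading order of an expansion in $1/(k\ell)$ (Sects. 2 and 3). At large $N$, where a resummed equation also covers the strongly coupled modes $k\lesssim1/\ell$, we prove that Eq. (2) does not depend on how these modes are populated (Sect. 4). There we also show that a $k^{-d-2}$ tail cannot coarsen under this equation.

## 2 Strong wave turbulence and Goldstone scattering

### 2.1 Kinetic equation of the ordered gas

We consider a strongly occupied field $\Phi\in\mathbb C^N$ with energy density $|\nabla\Phi|^2/2m+g|\Phi|^4/2$, $g>0$. We set $\hbar=2m=1$, so that $\omega=k^2$.

Well below the healing momentum $k_\xi=\sqrt{g\rho}$ the total density is frozen. Over distances small compared with $\ell$, the field stays close to one direction in $\mathbb C^N$. In the range $1/\ell\ll k\ll k_\xi$ we can therefore write

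$$
\Phi=e^{i\vartheta}\big(\sqrt{\rho-|\psi|^2},\,\psi\big),\qquad\psi\in\mathbb C^{N-1}.
$$

The $\psi$ are the quadratic Goldstone modes, whose role at the fixed point was pointed out by Mikheev et al. (2019). By Eq. (1), a fraction $O(1/k\ell)$ of the particles has momentum above $k$. This is the small parameter.

The $\psi$ are canonical, because $i\Phi^\dagger\partial_t\Phi$ and $i\psi^\dagger\partial_t\psi$ differ by a total derivative. With $\mathbf j=\mathrm{Im}\,\psi^\dagger\nabla\psi$ one has

$$
|\nabla\Phi|^2=|\nabla\psi|^2+\frac{(\nabla|\psi|^2)^2}{4(\rho-|\psi|^2)}+\rho(\nabla\vartheta)^2+2\,\mathbf j\cdot\nabla\vartheta .
$$

Varying $\vartheta$ gives $\nabla\vartheta=-\mathbf j_L/\rho$, where $\mathbf j_L$ is the longitudinal part of $\mathbf j$. There is no cubic vertex, and the quartic energy density is $[(\nabla|\psi|^2)^2/4-\mathbf j_L^2]/\rho$.

In a collision $1+2\to3+4$ let $\mathbf q=\mathbf k_3-\mathbf k_1$ and $\mathbf q'=\mathbf k_4-\mathbf k_1$. Energy conservation reads $2\,\mathbf q\cdot\mathbf q'=0$. Choosing the first two axes along $\mathbf q$ and $\mathbf q'$, we have

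$$
\mathbf k_1=(u,s,h),\quad\mathbf k_2=(u',s',h),\quad\mathbf k_3=(u',s,h),\quad\mathbf k_4=(u,s',h),
$$

with $h$ absent in $d=2$. The direct and exchange amplitudes are then

$$
T=\frac{(u'-u)^2-(u'+u)^2}{2\rho}=-\frac{2uu'}{\rho},\qquad T'=-\frac{2ss'}{\rho}. \tag{4}
$$

We take all $N-1$ Goldstone species to have the same occupation $n$, so that $n_{\rm tot}=(N-1)n$. The sum over species in the golden rule gives $(N-1)(T^2+T'^2)/2+TT'$. Using the symmetry $\mathbf q\leftrightarrow\mathbf q'$, the kinetic equation becomes

$$
\partial_tn_1=2\pi\int\frac{d^dq\,d^dq'}{(2\pi)^{2d}}\,\delta(2\,\mathbf q\cdot\mathbf q')\,\big[(N-1)T^2+TT'\big]\,S, \tag{5}
$$

where $S=n_3n_4(n_1+n_2)-n_1n_2(n_3+n_4)$.

### 2.2 Isotropic distributions

Let $n$ depend on $\omega$ only, and let $\omega_-$ and $\omega_+$ be the smallest and largest of the four energies. We put $\Delta=\omega_3-\omega_1=u'^2-u^2$ and $\Delta'=\omega_4-\omega_1=s'^2-s^2$, so that $|\Delta|+|\Delta'|=\omega_+-\omega_-$.

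**Three dimensions.** Integrating over the orientation of the axes is equivalent to averaging $(u,s,h)$ over a sphere:

$$
d^3q\,d^3q'\,\delta(2\,\mathbf q\cdot\mathbf q')=\frac{2\pi}{k_1}\,qq'\,du\,du'\,ds\,ds'\,dh\;\delta(u^2+s^2+h^2-\omega_1),
$$

with $q=u'-u>0$ and $q'=s'-s>0$. Define $w=\min(|u|,|u'|)$ and $w'=\min(|s|,|s'|)$.

The sum over the signs of $u,u'$ turns $q\,du\,du'$ into $2\max(|u|,|u'|)\,d|u|\,d|u'|=dw\,d\omega_3$. Under this sum, a factor $u^2u'^2$ becomes $w^2(w^2+|\Delta|)$ and a factor $uu'$ becomes $-w^2$. The same holds for $s,s'$.

The delta function now reads $\delta(w^2+w'^2+h^2-\omega_-)$. The total weight is $\pi^2\sqrt{\omega_-/\omega_1}\,d\omega_3d\omega_4$, and the spherical averages are

$$
\langle w^2\rangle=\omega_-/3,\qquad\langle w^4\rangle=\omega_-^2/5,\qquad\langle w^2w'^2\rangle=\omega_-^2/15 .
$$

Symmetrising in $\Delta,\Delta'$, we obtain

$$
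\partial_tn_1=\frac{N-1}{240\pi^3\rho^2\sqrt{\omega_1}}\int d\omega_3\,d\omega_4\,W\,S,\qquad W=\omega_-^{3/2}(5\omega_++\mu\,\omega_-), \tag{6}
$$

where $\mu=(N+1)/(N-1)$ lies between $1$ and $3$.

**Two dimensions.** Here the measure is $d\theta\,du'\,ds'/2$, with $(u,s)=k_1(\cos\theta,\sin\theta)$, $u'>u$ and $s'\in\mathbb R$. The interference term $TT'$ is odd in $s'$ and drops out. Summing over signs gives

$$
\partial_tn_1=\frac{2(N-1)}{\pi^3\rho^2}\int_0^{\pi/2}d\theta\int_0^\infty du'\int_0^\infty ds'\;u^2u'^2\,S. \tag{7}
$$

We have $d\theta=2\,du\,ds\,\delta(u^2+s^2-\omega_1)$ and $du\,du'=dw\,d\omega_3/(2\sqrt{w^2+|\Delta|})$, and likewise for $s,s'$. The integral in (7) therefore also takes the form $\int d\omega_3d\omega_4\,WS$, with a positive symmetric $W$ of degree one. Its phase-space density is at most a constant times $|\Delta\Delta'|^{-1/2}$.

### 2.3 Local transport in momentum space

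A power law is meaningful only if the scattering integral converges on it. Suppose that

$$
n\le C\omega^{-\nu},\qquad|dn/d\omega|\le C\omega^{-\nu-1},\qquad\nu=\zeta/2\ge1,
$$

where $C$ denotes constants that may change from line to line. Order the energies as $a\le y\le y'\le b$, with $a+b=y+y'$. Then

$$
\pm S=n_an_y(n_b-n_{y'})+n_bn_{y'}(n_a-n_y).
$$

Since $b-y'\le y\le b$ and $y'\ge b/2$, both terms are bounded by $Ca^{-\nu}y^{1-\nu}b^{-\nu-1}$. Hence

$$
ab\,|S|\le C\,(ay)^{1-\nu}\,b^{-\nu}. \tag{8}
$$

Both $u^2u'^2$ and $s^2s'^2$ are at most $ab$. Including the phase-space density, the integrand at $\omega_1=1$ is therefore bounded by

$$
C\,a^{d/2-\nu}\,y^{1-\nu}\,b^{-\nu}\,\big[(y-a)(y'-a)\big]^{(d-3)/2}. \tag{9}
$$

One of the four energies equals $1$, and the square-root singularities in $d=2$ are integrable. Four limits remain:

- $a\to0$ alone requires $\zeta<d+2$.
- $a,y\to0$ together requires $\zeta<d+3/2$.
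- $b\to\infty$ at fixed $y$ requires $\zeta>d-1$.
- $y,b\to\infty$ together requires $\zeta>d$.

The integral thus converges absolutely for

$$
d<\zeta<d+3/2. \tag{10}
$$

Within this window, cut-offs that respect the above bounds have a vanishing effect as they are moved away from $k$.

## 3 Non-thermal fixed point of the Goldstone gas

### 3.1 Scaling solution and inverse particle cascade

For $n=\omega^{-\nu}$ the scattering integral scales as $\omega^{d+1-3\nu}$. Let $J(\zeta)$ be the value of $\int d\omega_3d\omega_4\,WS$ at $\omega_1=1$.

With $x=3\nu-3d/2-1$, the function $\omega_1^xWS$ is homogeneous of degree $-3$ in the three independent energies. Its integral is therefore the same whichever energy is fixed to $1$. This is the Zakharov transformation (Zakharov et al., 1992), and it is justified in the window (10). Fixing $b=1$ and adding the cases in which $\omega_1$ is the largest, the smallest, or an intermediate energy, we find

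$$
J(\zeta)=\int_0^1da\int_a^1dy\;\frac{W}{(ayy')^{\nu}}\,\big(1+a^\nu-y^\nu-y'^\nu\big)\big(1+a^x-y^x-y'^x\big), \tag{11}
$$

where now $y'=1+a-y$ may lie on either side of $y$.

By convexity, the first bracket is positive. The second is negative for $0<x<1$ and positive for $x<0$ or $x>1$. Hence $J$ vanishes only at $\zeta=d+2/3$ and $\zeta=d+4/3$. These are the constant-flux exponents familiar from spin-wave turbulence (Fujimoto and Tsubota, 2016). Between them $J<0$.

For $\zeta=d+1$ one has $x=1/2$, and the scattering integral has the same momentum dependence as $n$. Consequently,

$$
n(k,t)=A(t)\,k^{-d-1},\qquad A=\frac{c_d\,\rho}{(N-1)\,\ell}, \tag{12}
$$

is an exact solution of Eq. (5), with $\dot A\propto JA^3$. This makes $\ell^2$ linear in time. Inserting (12) into (6) and (7), and restoring the factor $\hbar/2m$, gives Eq. (2) with

$$
D_3=-\frac{4\,J(4)}{15\pi(N-1)},\qquad D_2=-\frac{8\,J(3)}{\pi(N-1)}. \tag{13}
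$$

Both rates are positive, so particles move towards the infrared. Their flux is not constant but falls off as $1/k$.

### 3.2 Rate of coarsening in three dimensions

From here on we use, for $0<a<1$, the abbreviations

$$
c=\sqrt a,\qquad\delta=1-a,\qquad\sigma=1+a,\qquad L=-\ln a .
$$

We write $J(4)=5X_1+\mu X_2$, where $X_1$ and $X_2$ belong to the weights $W_1=\omega_-^{3/2}\omega_+$ and $W_2=\omega_-^{5/2}$. Using the symmetry $y\leftrightarrow y'$, the integrand of (11) takes the homogeneous form

$$
W_i\;\frac{2(y-a)(b-y)}{(a\,y\,y'\,b)^2}\,\big(\sqrt b+\sqrt a-2\sqrt y\big).
$$

The three terms converge separately, so we may fix a different energy in each.

In the first two terms we set $b=1$. Partial fractions give

$$
\int_a^1dy\,\frac{2(y-a)(1-y)}{(yy')^2}=4\left[\frac{(1+a^2)L}{\sigma^3}-\frac{\delta}{\sigma^2}\right]=4\sum_{j\ge0}(-a)^j\big[(j^2+j+1)L-2j-1\big].
$$

Let $4\chi_r$ be the integral of this expression against $a^{r-1}da$. Termwise integration, with Abel summation, yields

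$$
\chi_r=(r^2-r+1)\sum_{j\ge0}\frac{(-1)^j}{(j+r)^2}-\frac12 . \tag{14}
$$

In particular,

$$
\chi_{1/2}=3G-\tfrac12,\qquad\chi_1=\tfrac{\pi^2}{12}-\tfrac12,\qquad\chi_{3/2}=\tfrac{13}2-7G,\qquad\chi_2=\tfrac52-\tfrac{\pi^2}4 .
$$

In the third term we set $y=1$, $b=1+z$, $y'=a+z$. It contributes $-4Y_i$, where

$$
Y_1=\int_0^1\frac{da}{c}\int_0^\infty\frac{\delta\,z\,dz}{(a+z)^2(1+z)}=\int_0^1\frac{da}{c}\left(\frac L\delta-1\right)=\frac{\pi^2}2-2,
$$

$$
Y_2=\int_0^1c\,da\int_0^\infty\frac{\delta\,z\,dz}{(a+z)^2(1+z)^2}=\int_0^1c\,da\left(\frac{\sigma L}{\delta^2}-\frac2\delta\right)=10-\pi^2 .
$$

For the last step, note that the integrand equals $\partial_a(2c^3L/\delta)-2cL/\delta$. Collecting terms,

$$
X_1=4(\chi_{1/2}+\chi_1-Y_1)=12G+4-\tfrac53\pi^2, \tag{15}
$$

$$
X_2=4(\chi_{3/2}+\chi_2-Y_2)=3\pi^2-28G-4. \tag{16}
$$

Since $\mu=1+2/(N-1)$ and $5X_1+X_2=-\tfrac{16}3(\pi^2-3-6G)$, Eq. (13) gives the result (3).

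### 3.3 Rate of coarsening in two dimensions

Here we evaluate the integral in (7) directly. At $k_1=1$,

$$
S=n_2n_3n_4+n_3n_4-n_2n_4-n_2n_3,
$$

with $n_2=(u'^2+s'^2)^{-3/2}$, $n_3=(u'^2+s^2)^{-3/2}$ and $n_4=(u^2+s'^2)^{-3/2}$. With a cut-off $u'<R\to\infty$, the last three terms contribute at fixed $\theta$

$$
\Big(\ln\frac{2R}s-1\Big)-\Big(\ln\frac{4R}u-1\Big)-\frac{u^2}{s^2}=\ln\frac{\cot\theta}2-\cot^2\theta .
$$

In the first term we substitute $\xi=\tan\theta$. By homogeneity it contributes $B(\xi)\sqrt{1+\xi^2}\,d\xi$, where $B(\xi)$ is $\int du'ds'\,u'^2n_2n_3n_4$ evaluated at $(u,s)=(1,\xi)$. Therefore

$$
J(3)=\frac\pi2(1-\ln2)+\int_0^\infty\!d\xi\,\big[B-\xi^{-2}\big]+\int_0^\infty\!d\xi\,B\,\big[\sqrt{1+\xi^2}-1\big]. \tag{17}
$$

Let $\gamma(z)=\Gamma(\frac z2)\Gamma(\frac{3-z}2)$. Three successive Beta integrals, over $\xi$, $u'$ and $s'$, give the Mellin transform

$$
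M(z)=\int_0^\infty d\xi\,\xi^{z-1}B(\xi)=\frac{\gamma(z)^3}{\pi^{3/2}}\,\frac{3-z}{z-2},\qquad2<\mathrm{Re}\,z<3. \tag{18}
$$

The pole at $z=2$ has residue $1$. For $0<\mathrm{Re}\,z<2$ the same expression is thus the transform of $B-\xi^{-2}$, and the first integral in (17) is $M(1)=-2$.

For the second integral we use, again for $2<\mathrm{Re}\,z<3$,

$$
\int_0^\infty d\xi\,\xi^{-z}\big[\sqrt{1+\xi^2}-1\big]=\frac{\gamma(z)}{\sqrt\pi\,(z-1)(z-2)} .
$$

By Parseval's formula it equals

$$
\int_{\mathrm{Re}\,z=5/2}\frac{dz}{2\pi i}\,\frac{\gamma(z)^4\,(3-z)}{\pi^2(z-1)(z-2)^2}.
$$

We move the contour to $z=3/2+2iy$. The double pole at $z=2$ contributes $4\ln2-2$. After symmetrising in $y$, the remaining integral is

$$
Z=\frac1{2\pi^3}\int_0^\infty dy\;\big|\Gamma(\tfrac34+iy)\big|^8\,\frac{y^2+3/16}{(y^2+1/16)^2}. \tag{19}
$$

With Eq. (13) we arrive at

$$
D_2=\frac{8}{\pi(N-1)}\left[\Big(4-\frac\pi2\Big)(1-\ln2)-Z\right]. \tag{20}
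$$

The integrand of (19) decays exponentially. A trapezoidal sum with step $0.1$, which needs about a dozen terms and was done by hand, gives $Z\simeq0.6546$ and $D_2\simeq0.231/(N-1)$.

### 3.4 Approach of the fixed point

The rate (3) is relevant only if the solution (12) attracts its neighbours. We now show this, at the linear level, in $d=3$. As in the stability theory of Kolmogorov spectra (Zakharov et al., 1992), the linearised operator is a convolution in $\ln\omega$.

**Linearised equation.** Put $n=A\omega^{-2}[1+\varphi(\lambda,t)]$, with $\lambda=\ln\omega$. Since $S$ is cubic in $n$, a constant $\varphi$ changes the scattering integral by the relative amount $3\varphi$. Subtracting the evolution of $A$, we get

$$
\frac{\partial\varphi(\lambda)}{\partial\ln\ell}=-2\varphi(\lambda)+\frac1{|J|}\int_{-\infty}^\infty d\lambda'\,K(\lambda')\,\big[\varphi(\lambda+\lambda')-\varphi(\lambda)\big]. \tag{21}
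$$

To find $K$, single out two energies $a<1$ and $1$. They lie either on opposite sides of a collision, $(a,y+\delta)\leftrightarrow(1,y)$, or on the same side, $(a,1)\leftrightarrow(y,\sigma-y)$. Call the respective weights $W_{\rm o}(y)$ and $W_{\rm s}(y)$, and define

$$
p=\int_0^\infty\frac{W_{\rm o}\,dy}{y^2(y+\delta)^2}+\int_0^{\sigma/2}\frac{W_{\rm s}\,dy}{y^2(\sigma-y)^2},
$$

$$
r=\int_0^\infty W_{\rm o}\Big[\frac1{y^2}-\frac1{(y+\delta)^2}\Big]dy,\qquad\tau=\int_0^{\sigma/2}W_{\rm s}\Big[\frac1{y^2}+\frac1{(\sigma-y)^2}\Big]dy .
$$

Differentiating $S$ with respect to $n_2$, $n_3$ and $n_4$ gives $K(L)=2c^3p+2(r-\tau)/c$ and $K(-L)=2(p-r-\tau)/a$. Hence

$$
K(L)+K(-L)=\frac2a\,\Xi,\qquad\Xi=(1+c^5)\,p-(1-c)\,r-(1+c)\,\tau. \tag{22}
$$

The kernel is $O(|\lambda|^{-3/2})$ at the origin and decays exponentially at infinity. Sorting the terms by the energy of the perturbed mode is legitimate for bounded $\varphi$ with bounded derivative. Indeed, the bound (9) also holds for the linearised integrand. One may thus cut off the bracket in (21) near $\lambda'=0,\pm\infty$ and then remove the cut-off by dominated convergence.

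By (21), the modulus of a Fourier mode $\varphi\propto e^{i\kappa\lambda}$ evolves as $\ell^{-2-\Lambda(\kappa)/|J|}$, where

$$
\Lambda(\kappa)=\int_0^\infty dL\,\big[K(L)+K(-L)\big]\,(1-\cos\kappa L). \tag{23}
$$

We show that $\Lambda\ge0$ by bounding the kernel from below with a function whose transform is elementary.

**Lower bound on the kernel.** We split $\Xi=5\Xi_1+\mu\Xi_2$ according to the weights $W_1$ and $W_2$. We will use $\delta\le L\le\delta/c$, which implies $aL/\delta\le\sigma/2$.

For $y>a$ the smallest energy is $a$ and the integrals are elementary. For $y<a$ the smallest energy is $y$. There we put $y=a\eta$ and $\bar\eta=1-\eta$, so that $y+\delta=1-a\bar\eta\le1$ and $\sigma-y=1+a\bar\eta\ge1$.

For the weight $W_1$ this gives

$$
r_1\le3c+c^3(L-1)-\tfrac25c^5,\qquad\tau_1\le3c+\tfrac13c^3+\tfrac25c^5,
$$

$$
\frac{p_1}c=\int_0^1\frac{d\eta}{\sqrt\eta}\Big[\frac1{(1-a\bar\eta)^2}+\frac1{1+a\bar\eta}\Big]+E+F,
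$$

where

$$
E=\frac1\delta-\frac{aL}{\delta^2}\ge\frac12,\qquad F=\frac\delta{\sigma^2}+\frac{2aL}{\sigma^3}\ge1-3a .
$$

The $\eta$-integral has a power series with positive coefficients,

$$
4+\tfrac43a+\tfrac{64}{15}a^2+\tfrac{96}{35}a^3+\tfrac{512}{105}a^4+\tfrac{2560}{693}a^5+\dots \tag{24}
$$

Its first three terms, with the bounds on $E$ and $F$, already show that $p_1\ge5c$.

A finer bound follows from the algebraic identity

$$
E+F=2-2a+6a^2+aL(1-8a)+a^3\mathcal R,
$$

$$
\mathcal R=E-\frac{3aL}\delta-\frac5\sigma-\frac2{\sigma^2}+L\Big(\frac6\sigma+\frac4{\sigma^2}+\frac2{\sigma^3}-3\Big).
$$

By convexity, $5/\sigma+2/\sigma^2\le7-4a$. The last bracket lies above its tangent at $a=1/2$, and hence above $6\delta$. Thus $\mathcal R\ge-8+\tfrac52a+6\delta^2$. Adding the last three displayed terms of (24) to $a^3\mathcal R$ gives at least

$$
a^3\,(0.74-4.63\,a+9.69\,a^2),
$$

which is positive because the discriminant is negative. It follows that

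$$
p_1\ge6c+c^3\big(L-\tfrac23\big)+c^5\big(\tfrac{154}{15}-8L\big).
$$

Using this bound for $p_1$ in (22), together with $c^5p_1\ge5c^6$, we obtain

$$
\Xi_1\ge c^4\big(L-\tfrac43\big)+c^5\big(\tfrac{154}{15}-8L\big)+\tfrac{21}5c^6. \tag{25}
$$

For the weight $W_2$ the same splitting gives

$$
r_2\le c^3\big(\tfrac23+\delta\big)-\tfrac27c^7,\qquad\tau_2\le c^3\big(\tfrac23+\delta\big)+\tfrac27c^7,\qquad p_2\ge c^3\big(\tfrac43+U\big).
$$

Here $U>0$ is the contribution from $y>a$,

$$
U=\frac\sigma{\delta^2}-\frac{2aL}{\delta^3}+F=\frac{2(1+3a^2)}{(\delta\sigma)^2}-\frac{4a^2(3+a^2)L}{(\delta\sigma)^3}.
$$

Since $c^5p_2\ge\tfrac43c^8>\tfrac47c^8$, we have $\Xi_2\ge c^3(U-2\delta)$. Inserting $L\le\delta/c$ gives

$$
U-2+3a\ge\frac{c^2\,(3-6c-2c^2+2c^3+10c^4+14c^5+10c^6+6c^7+3c^8)}{(1+c)^2\sigma^3}.
$$

The polynomial is positive, because $10c^4-2c^2\ge-0.1$ and $14c^5-6c\ge-2.6$. Hence

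$$
\Xi_2\ge-c^5. \tag{26}
$$

With $\mu\le3$, Eqs. (22), (25) and (26) combine to

$$
K(L)+K(-L)\ge10\Big[\big(L-\tfrac43\big)e^{-L}+\big(\tfrac{29}3-8L\big)e^{-3L/2}+\tfrac{21}5e^{-2L}\Big].
$$

**Decay of perturbations.** We insert this bound into (23) and write $Y=\kappa^2$. The result is

$$
\frac{\Lambda}{10Y}\ge\frac{5-Y}{3(1+Y)^2}+\frac{26/9}{9/4+Y}-\frac{16}{(9/4+Y)^2}+\frac{21/10}{4+Y}.
$$

The last term exceeds $(10/9)/(9/4+Y)$, so that

$$
\frac{\Lambda}{10Y}\ge\frac{176Y^3+56Y^2-201Y+69}{48\,(1+Y)^2(9/4+Y)^2}.
$$

Since $176Y^3\ge132Y-44$ for $Y\ge0$, the numerator is at least $56Y^2-69Y+25$, which is positive. Hence $\Lambda(\kappa)>0$ for all $\kappa\ne0$. By Plancherel's theorem, in the norm of $L^2(d\ln\omega)$,

$$
\|\varphi(t)\|\le\frac{\ell^2(0)}{\ell^2(t)}\,\|\varphi(0)\|\qquad\text{for all }N\ge2. \tag{27}
$$

The exponent cannot be improved, because $\Lambda\to0$ for $\kappa\to0$. The slowest mode is a shift of the origin of time, which is the form of prescaling described by Heller et al. (2024). Every other Fourier mode decays strictly faster.

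## 4 The strongly coupled infrared region

Most particles have momenta $k\lesssim1/\ell$, where the expansion of Sect. 2.1 fails. At large $N$ their influence on the tail can be controlled, because the bubble chains can be resummed.

### 4.1 Resummed coupling

In the large-$N$ kinetic equation, the square bracket in (5) is replaced by $N|g_{\rm eff}|^2$, with

$$
g_{\rm eff}=\frac g{1+gN\Pi},\qquad\Pi=\int\frac{d^dp}{(2\pi)^d}\,\frac{n_{\mathbf p}-n_{\mathbf p+\mathbf q}}{\omega_{\mathbf p+\mathbf q}-\omega_{\mathbf p}-\Delta-i0},
$$

and $n_{\rm tot}=Nn$ (Walz et al., 2018; Chantesana et al., 2019; Rosenhaus and Schubring, 2026). We work in the universal limit $g_{\rm eff}=1/(N\Pi)$ appropriate to $k\ll k_\xi$.

Let $f$ be the distribution of one Cartesian momentum component, normalised to one, and define

$$
\mathcal G(u)=\int\frac{f(v)\,dv}{u-v+i0}.
$$

Then $N\Pi=\rho\,[\mathcal G(u')-\mathcal G(u)]/[2(u'-u)]$, and therefore

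$$
|g_{\rm eff}|^2=\frac{4V}{\rho^2},\qquad V=\left|\frac{u-u'}{\mathcal G(u)-\mathcal G(u')}\right|^2. \tag{28}
$$

For a pure condensate, $\mathcal G=1/u$ and $g_{\rm eff}$ equals the amplitude $T$ of Eq. (4).

We now admit any positive, isotropic, twice continuously differentiable distribution which, for some $\zeta>d$ and in some fixed unit of momentum, satisfies

$$
\partial_kn<0\ \ (k>0),\qquad|\partial_k^jn|\le C(1+k)^{-\zeta-j}\ \ (j=0,1,2),\qquad k^\zeta n\to A>0. \tag{29}
$$

Its shape at low momenta is otherwise arbitrary. We claim that

$$
V\le C(1+u^2)(1+u'^2),\qquad\frac V{u^2u'^2}\to1\quad\text{for }|u|,|u'|\to\infty. \tag{30}
$$

The argument is related to that of Penrose (1960) for single-humped plasmas.

First, $u\mathcal G-1$ and $u^2\mathcal G'+1$ are the Cauchy transforms of $vf$ and $v^2f'$. By (29) these two functions are $O(|v|^{d-\zeta})$, with derivatives $O(|v|^{d-\zeta-1})$, so their transforms vanish at infinity. Thus $\mathcal G$ is continuously differentiable in $1/u$ near $u=\infty$, with value $0$ and derivative $1$ there. This proves the limit in (30).

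Second, $\mathrm{Im}\,\mathcal G=-\pi f$ is even, never zero, and strictly monotonic in $|u|$. The real part,

$$
\mathrm{Re}\,\mathcal G(u)=\int_0^\infty\frac{f(u-v)-f(u+v)}v\,dv,
$$

is odd and is positive for $u>0$. Hence $\mathcal G$ is injective on the circle $\mathbb R\cup\{\infty\}$. Its derivative vanishes nowhere, since $f'(u)\ne0$ for $u\ne0$ and $\mathrm{Re}\,\mathcal G'(0)=-2\int_0^\infty f'(v)\,dv/v>0$.

By compactness, $|\mathcal G(u)-\mathcal G(u')|$ is bounded below by a constant times the chordal distance $|u-u'|/\sqrt{(1+u^2)(1+u'^2)}$. This is the bound in (30).

### 4.2 Closed evolution of the tail

To evaluate the scattering integral at large $k$, we measure all momenta in units of $k$, rescale $n$ by $k^\zeta$, and put $\epsilon=k^{-2}$. Equations (29) and (30) become

$$
n\le C(\omega+\epsilon)^{-\nu},\qquad|dn/d\omega|\le C(\omega+\epsilon)^{-\nu-1},\qquad V\le C(a+\epsilon)(b+\epsilon).
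$$

Shifting all four energies by $\epsilon$ preserves $a+b=y+y'$. The estimate (8) therefore applies and gives

$$
V|S|\le C\big[(a+\epsilon)(y+\epsilon)\big]^{1-\nu}(b+\epsilon)^{-\nu}\le C(ay)^{1-\nu}b^{-\nu}. \tag{31}
$$

So (9) is a majorant that does not depend on $k$. For $k\to\infty$ we have $V\to u^2u'^2$ and $n\to A\omega^{-\nu}$ almost everywhere.

By dominated convergence, for $\zeta$ in the window (10), $k^{3\zeta-2d-2}\partial_tn$ tends to its value for a pure power law. That value is the one computed in Sect. 3, with $N-1$ replaced by $N$ and $\mu=1$. For $\zeta=d+1$ this means

$$
\lim_{k\to\infty}\frac{\partial_tn(k)}{n(k)}=-\frac{\hbar\,D_d}{2m\,\ell^2}, \tag{32}
$$

where $D_d$ takes its leading large-$N$ value. In particular, $D_3=64(\pi^2-3-6G)/(45\pi N)$.

Now take any solution which satisfies (29) with $\zeta=d+1$ during some time interval, with uniform constants in (29) and (30). We integrate the kinetic equation over time, multiply by $k^{d+1}$, and let $k\to\infty$ under the integral. The result is Eq. (2).

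No self-similarity has been assumed. The law holds as soon as the tail is present, even while the low-momentum modes are still changing their distribution.

### 4.3 Other power laws and the role of defects

For $\zeta>d+1$, choose $\zeta'$ with $d+1<\zeta'<\min(\zeta,d+3/2)$. In the middle expression of (31) we may replace $\nu$ by $\zeta'/2$ at the cost of a factor $k^{2(\zeta-\zeta')}$. This gives

$$
k^\zeta\,|\partial_tn|\le C\,k^{-2(\zeta'-d-1)}\to0 . \tag{33}
$$

The amplitude of any tail steeper than $k^{-d-1}$ is therefore constant in time. A number-conserving coarsening solution $n=\ell^d\mathcal F(k\ell)$, however, has a tail amplitude proportional to $\ell^{d-\zeta}$, which decreases.

For $d<\zeta<d+1$, such a solution has $\partial_tn=O(k^{-\zeta})$. The scattering integral decays more slowly than this unless $J(\zeta)=0$, that is, unless $\zeta=d+2/3$.

Within the class (29), and apart from this exponent of the driven constant-flux cascade, self-similar coarsening thus requires $\zeta=d+1$. This puts the power counting of Chantesana et al. (2019) on a firm footing.

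It also limits the duality proposed by Nowak et al. (2013). Diluting vortices produce a $k^{-d-2}$ tail whose amplitude falls with the defect density. By Eq. (33), the on-shell resummed kinetic equation cannot reproduce this decrease.

## 5 Outlook

Within kinetic theory, the tail of the momentum distribution at the Goldstone fixed point is now fixed completely: its exponent, its amplitude, and in three dimensions the rate at which it is approached. The only trace of the initial state is a shift in time. Table 1 lists the resulting rates.

| $N$ | $D_2$ | $D_3$ |
|---|---|---|
| $2$ | $0.231$ | $0.628$ |
| $3$ | $0.116$ | $0.313$ |
| $N\gg1$ | $0.231/N$ | $0.622/N$ |

*Table 1. Rate $d\ell^2/dt$ in units of $\hbar/m$, from Eqs. (3) and (20), with $\ell$ defined by Eq. (1).*

These numbers contain no adjustable parameter. In simulations with $N=3$ and $d=3$, Schmied et al. (2019) found that the short-distance Taylor coefficients of $g^{(1)}$ scale before the function as a whole does. This is what a closed equation for the tail suggests, and the linear coefficient would provide a direct test of Eq. (3). Such a test needs a window $1/\ell\ll k\ll k_\xi$ in which the thermal cloud is negligible. We have not made the comparison.

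Several questions remain open. At finite $N$, the decoupling of the modes with $k\lesssim1/\ell$ rests on the Goldstone expansion, whereas at large $N$ it is proved within the resummed equation. We have not shown that a full scaling function exists. The bound (27) is linear and concerns isotropic, species-symmetric perturbations of the tail in $d=3$, so it does not address the infrared instability found by Preis et al. (2023). Finally, the one-component gas has no quadratic Goldstone modes. Its measured rate, which also refers to a different definition of $\ell$, is not predicted by Eq. (3).
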